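\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\SG}{\mathcal{SG}}
\newcommand{\HG}{\mathcal{HG}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\DN}{\mathsf{DN}}
\newcommand{\TN}{\mathsf{TN}}
\newcommand{\GH}{\mathsf{GH}}
\newcommand{\mk}{\mathsf{mk}}
\newcommand{\spec}{\mathsf{\Lambda}^{\mathsf{spec}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Siep}{Sierpi\'nski}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dis}{dis}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

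\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp approximations of spectral triples on curves]{Sharp Metric Approximations of Spectral Triples on the Sierpi\'nski Gasket and Other Spaces Built on Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many fractals carry a spectral triple which is a direct sum of spectral triples of curves. Landry, Lapidus and Latr\'emoli\`ere proved that such a sum is the limit of its finite partial sums for the spectral propinquity, under a hypothesis on the approximating graphs. We prove that the limits of spectral triples of finite graphs are exactly the metric spectral triples which are direct sums over curves, with no further hypothesis, and we give a necessary and sufficient condition for partial sums to converge. The spectral propinquity between the \Siep{} gasket and its $n$-th graph approximation is exactly $2^{-n-1}$ for $n\geq2$. For the harmonic gasket, it has order $(3/5)^n$. All of these spectral triples are also limits of finite dimensional ones, and on both gaskets the least dimension needed for an accuracy $\eps$ is comparable to the covering number at scale $\eps$.
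\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to determine which spectral triples are limits of the spectral triples of finite graphs, and how quickly they can be approached. The motivating examples were constructed by Christensen, Ivan and Lapidus \cite{CIL} and by Lapidus and Sarhad \cite{LS}. One attaches a Dirac operator to each curve out of which a fractal is built, and takes the direct sum. Convergence is measured by the spectral propinquity $\spec$ of Latr\'emoli\`ere \cite{LatSpec}, a distance, up to unitary equivalence, between the objects which we now recall.

\begin{definition}[\cite{Connes,Rieffel,LatDual}]
A \emph{quantum compact metric space} $(\A,\Lip)$ consists of a unital C*-algebra $\A$ and a seminorm $\Lip$ on a dense subspace of its self-adjoint part, extended by $\infty$ elsewhere, such that:
\begin{enumerate}
\item $\Lip(1)=0$ and the set $\{\Lip\leq1\}$ is norm closed,
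\item $\mk_\Lip(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)|:\Lip(a)\leq1\}$ metrizes the weak* topology on the state space of $\A$,
\item $\Lip(\Re(ab))$ and $\Lip(\Im(ab))$ are at most $\|a\|\Lip(b)+\Lip(a)\|b\|$.
\end{enumerate}
\end{definition}

In such a space, the set $\{a:\|a\|\leq1,\ \Lip(a)\leq1\}$ is compact \cite{Rieffel}. The model is $(C(X),\Lip_d)$, where $\Lip_d$ is the Lipschitz seminorm of a compact metric space $(X,d)$.

\begin{definition}[\cite{Connes,LatSpec}]
A \emph{metric spectral triple} $(\A,\Hil,D)$ consists of a unital C*-algebra $\A$, faithfully and unitally represented on a Hilbert space $\Hil\neq0$, and a self-adjoint operator $D$ on $\Hil$ with compact resolvent, such that $(\A,\Lip_D)$ is a quantum compact metric space. Here $\Lip_D(a)=\|[D,a]\|$ if $a$ preserves $\dom D$, and $\Lip_D(a)=\infty$ otherwise.
\end{definition}

The closest earlier work is that of Landry, Lapidus and Latr\'emoli\`ere \cite{LLL}; see also \cite{Landry}. They consider a piecewise $C^1$-fractal curve $X$ in a Euclidean space, and finite unions $X_n$ of its curves. They assume that the geodesic distances of $X_n$ and $X$ agree on the set $V_n$ of endpoints of these curves, and that the Hausdorff distance between $V_n$ and $X_n$, computed inside $X_n$, tends to $0$. They conclude that the spectral triples of the $X_n$ converge to that of $X$. Their theorem covers the \Siep{} gasket $\SG$ and the harmonic gasket $\HG$. It gives no lower bound, and its approximants act on infinite dimensional Hilbert spaces.

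The theory has since grown in other directions. Convergence implies continuity of spectra \cite{LatCont,LatAC}, and there are criteria for convergence along inductive sequences of algebras \cite{FLP} and over a fixed algebra \cite{LatAC}. Fuzzy tori give finite dimensional approximations of certain spectral triples on quantum tori \cite{LatFuzzy}, and twisted fuzzy tori approximate an amplification of the flat one \cite{LatTwist}. To our knowledge, the following question had remained open.
\begin{quote}
What are all the limits of the spectral triples of finite graphs, when do the partial sums of a given direct sum converge, and what is the true size of the error?
\end{quote}

\medskip

We prove that a metric spectral triple is a limit of spectral triples of finite graphs \emph{if and only if} it is a direct sum of spectral triples of curves (Theorem \ref{closure-thm}). No Euclidean embedding, smoothness or approximation sequence is assumed, and every compact length space carries such a triple. Partial sums converge if and only if they eventually include each curve and their geodesic distances converge uniformly (Theorem \ref{subsystem-thm}). This contains the main theorem of \cite{LLL}. We also decide when convergent partial sums exist (Corollary \ref{chain-cor}); they need not, even for a piecewise $C^1$-fractal curve.

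For the spectral triples $\T_n$ and $\T$ of \cite{LLL}, we obtain in Theorem \ref{gasket-thm} that
\[
\spec(\T_n,\T)=2^{-n-1}\ \text{ on }\SG\text{ for }n\geq2,
\qquad
\spec(\T_n,\T)\asymp(3/5)^n\ \text{ on }\HG.
\]
Finally, each metric direct sum over curves is a limit of finite dimensional, untwisted, metric spectral triples (Theorem \ref{finite-thm}). On both gaskets our construction has the optimal dimension up to a constant factor, even when noncommutative algebras are allowed (Theorem \ref{optimal-thm}). For $\SG$, this dimension has order $\eps^{-\log3/\log2}$.

\medskip

Section 2 contains the metric geometry, first on the gaskets and then in general. Section 3 constructs the tunnels and proves the convergence theorems. These tunnels refine those of \cite{LLL}: we weigh the short curves separately, so that they contribute only the square of their length to the error. Section 4 treats finite dimensional approximations.

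\begin{notation}
A \emph{correspondence} between compact metric spaces $(X_1,d_1)$ and $(X_2,d_2)$ is a set $R\subseteq X_1\times X_2$ which projects onto both factors. Its \emph{distortion} $\dis R$ is the supremum of $|d_1(x_1,x_1')-d_2(x_2,x_2')|$ over $(x_1,x_2),(x_1',x_2')\in R$. The Gromov--Hausdorff distance $\GH$ is the infimum of $\frac12\dis R$ \cite[Theorem 7.3.25]{BBI}.
\end{notation}

\begin{notation}
We write $a\asymp b$ when $a/b$ stays between two positive constants. For a spectral triple $(\A,\Hil,D)$, we set $\DN(\xi)=\|\xi\|+\|D\xi\|$ and $U(t)=\exp(-itD)$. An index on $D$ is carried over to $\DN$ and $U$.
\end{notation}

\section{Graph Approximations of Spaces Built on Curves for the Gromov--Hausdorff Distance}

\subsection{The \Siep{} Gasket and the Harmonic Gasket}

Let $X$ be $\SG$ or $\HG$, with its geodesic distance $d$. The space $X$ is a union of \emph{cells} $K_w$, indexed by the finite words $w$ in $\{0,1,2\}$. The \emph{level} of $K_w$ is the length of $w$. The cell $K_\emptyset=X$ has vertices $v_0,v_1,v_2$, which form an equilateral triangle of side $1$ in the plane. A cell $K_w$ with vertices $a,b,c$ is the union of the three cells $K_{wi}$. The one containing $a$ has vertices $a,m_{ab},m_{ac}$, where
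\begin{equation}\label{midpoint-eq}
m_{ab}=\frac{a+b}{2}\ \text{ for }\SG,\qquad m_{ab}=\frac{2a+2b+c}{5}\ \text{ for }\HG.
\end{equation}
Harmonic coordinates give a homeomorphism from $\SG$ onto $\HG$ which respects cells. The three \emph{edges} of a cell are the sides of its triangle in $\SG$, and their images in $\HG$.

Two cells, neither of which contains the other, meet at most in a common vertex. Paths therefore enter and leave a cell through its vertices. We use one further known fact: \emph{an edge of a cell is a shortest path between its endpoints within that cell}. This is clear for $\SG$; for $\HG$, see \cite{Kigami,LS}.

Let $X_n$ be the union of the edges of level $n$, with its own path metric $d_n\geq d$. Let $\Delta_w$ be the Euclidean diameter of the vertex set of $K_w$.

\begin{lemma}\label{cell-lemma}
On both gaskets, the following assertions hold.
\begin{enumerate}
\item $\frac15\Delta_w\leq\Delta_{wi}\leq\frac35\Delta_w$.
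\item If $g$ is the centroid of the vertices of $K_w$, then the edge of $K_w$ from $a$ to $b$ has length at most $|a-g|+|g-b|\leq\frac{2}{\sqrt3}\Delta_w$.
\item Each point of $K_w$ is within $\sqrt3\Delta_w$, for $d$, of each vertex of $K_w$. On $\SG$, it is within $\Delta_w$.
\item If finitely many cells, none containing another, cover $X$, then the path metric of the graph formed by their edges agrees with $d$ on its vertices.
\item A continuous function which is $1$-Lipschitz along every edge, for arc length, is $1$-Lipschitz for $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) is clear on $\SG$. On $\HG$, it follows from the identities
\begin{gather*}
5(m_{ab}-a)=2(b-a)+(c-a),\qquad 5(m_{ab}-m_{ac})=b-c,\\
3(b-a)=5(m_{ab}-a)+5(m_{ab}-m_{ac}).
\end{gather*}

The first inequality of (2) is clear on $\SG$. On $\HG$, the subcells at $a$ and $b$ have centroids $g_a=\frac25a+\frac35g$ and $g_b=\frac25b+\frac35g$, and $m_{ab}=\frac12(g_a+g_b)$. So the polygonal path $a,g_a,m_{ab},g_b,b$ is no longer than the path $a,g,b$. Iterating gives paths of nonincreasing length which converge uniformly to the edge, and length is lower semicontinuous. The second inequality follows from
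\[
|a-g|^2+|b-g|^2=\tfrac19\left(4|a-b|^2+|a-c|^2+|b-c|^2\right)\leq\tfrac23\Delta_w^2.
\]

For (3), take nested cells $K_w=K^0\supset K^1\supset\cdots$, of consecutive levels, shrinking to the given point. Each vertex of $K^{i-1}$ is joined to a vertex of $K^i$ by at most one edge of the level of $K^i$. This yields a path of length at most $\frac2{\sqrt3}\Delta_w\sum_{i\geq1}(3/5)^i=\sqrt3\Delta_w$, and at most $\Delta_w\sum_{i\geq1}2^{-i}$ on $\SG$. In particular, $d$ induces the Euclidean topology.

For (4), take a geodesic between two vertices of the graph. Between consecutive vertices it stays in one cell, where we replace it by an edge. Assertion (5) follows from (4) and the density of the vertices.
\end{proof}

Every point of $X_n$ is within half an edge of a vertex. Hence
\begin{equation}\label{crude-eq}
0\leq d_n-d\leq\tfrac4{\sqrt3}(3/5)^n\ \text{ on }X_n,\qquad \sup_{x\in X}d(x,X_n)\leq\sqrt3\,(3/5)^n.
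\end{equation}
On $\SG$ we can be exact.

\begin{theorem}\label{SG-thm}
Let $n\geq2$ and $s=2^{-n}$. There is a correspondence between $(\SG,d)$ and $(\SG_n,d_n)$, of distortion at most $s$, which contains $(x,x)$ for all $x\in\SG_n$. Moreover, $\diam\SG\leq1$ and $\diam\SG_n\geq1+s$.
\end{theorem}

\begin{proof}
We first relate distances to barycentric coordinates, as in \cite{DLMR}. Consider the affine function which vanishes on one side of a cell $K_w$ and equals $\Delta_w$ at the opposite vertex. Its slope along every edge of $\SG$ is $0$ or $\pm1$. By Lemma \ref{cell-lemma}(5),
\begin{equation}\label{opposite-eq}
\text{a vertex of $K_w$ is at distance at least $\Delta_w$ from the opposite side.}
\end{equation}

For each cell $K_w$ of level $n$, let $R_w$ consist of the pairs $(x,x)$ with $x$ on an edge of $K_w$, and of the pairs $(x,a)$ with $x\in K_w$, $a$ a vertex of $K_w$ and $d(x,a)\leq s/2$. By Lemma \ref{cell-lemma}(3), applied to subcells, $R=\bigcup_wR_w$ is a correspondence. We claim that
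\begin{equation}\label{half-eq}
|d(x,a)-d_n(y,a)|\leq s/2\quad\text{for all $(x,y)\in R_w$ and all vertices $a$ of $K_w$.}
\end{equation}
If $y$ is a vertex, then $d_n(y,a)=d(y,a)$ and the triangle inequality applies. If $y=x$ lies on an edge ending at $a$, the two distances are equal. If $y=x$ lies on the opposite edge, then $s\leq d(x,a)\leq d_n(x,a)\leq3s/2$ by \eqref{opposite-eq}.

Let $(x,y)\in R_w$ and $(x',y')\in R_{w'}$. We show that $|d(x,x')-d_n(y,y')|\leq s$. If $w\neq w'$, then
\[
d(x,x')=\min_{a,a'}\{d(x,a)+d(a,a')+d(a',x')\},
\]
where $a$ and $a'$ run over the vertices of $K_w$ and $K_{w'}$. The same formula holds for $d_n(y,y')$, and $d_n(a,a')=d(a,a')$, so \eqref{half-eq} suffices. If $w=w'$ and $y$ is a vertex, we use $d(x,y)\leq s/2$ and \eqref{half-eq} for $(x',y')$ with $a=y$. The case where $y'$ is a vertex is symmetric. There remains the case where $y=x$ and $y'=x'$ lie on the same triangle. On a common side, the two distances are equal. Otherwise, let $p,q\leq s$ be the distances from $x,x'$ to the vertex shared by their sides. Then $d_n(x,x')\leq p+q$ and $d(x,x')\geq|x-x'|\geq(p+q)/2$. Thus $\dis R\leq s$.

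Any two cells of level $1$ share a vertex, so $\diam\SG\leq1$. Now let $a=v_0+s(v_2-v_0)$ and $b=v_1+s(v_2-v_1)$. By \eqref{opposite-eq}, the distances $d(v_0,v_1)$, $d(v_0,b)$ and $d(a,v_1)$ are at least $1$. A path from $a$ to $b$ through $m_{v_0v_1}$ has length at least $\frac12+\frac12$, again by \eqref{opposite-eq}. Any other path passes through $m_{v_0v_2}$ and then $m_{v_1v_2}$, and has length at least $\frac32-2s\geq1$. The midpoints of the edges $[v_0,a]$ and $[v_1,b]$ are therefore at least $1+s$ apart for $d_n$.
\end{proof}

On $\HG$, the lower bound comes from the corners. A corner is a cusp of $\HG$, whereas it is the midpoint of a geodesic of $\HG_n$.

\begin{theorem}\label{HG-thm}
We have $\inf_n(5/3)^n\,\GH(\HG,\HG_n)>0$.
\end{theorem}

\begin{proof}
Place $v_0$ at the origin, and let $Q_k$ be the cell of level $k$ containing it. Its other vertices are $q_k$, on the edge from $v_0$ to $v_1$, and $q_k'$. The outer edges are geodesics, so $\ell_k=d(v_0,q_k)=d(v_0,q_k')$ is the length of the two edges of $Q_k$ at $v_0$.

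\emph{Step 1: the corner cells.} By \eqref{midpoint-eq},
\[
q_k+q_k'=(3/5)^k(v_1+v_2),\qquad q_k-q_k'=5^{-k}(v_1-v_2).
\]
Let $u_k=\frac12(q_k+q_k')$. Up to errors $o(|u_k|)$, the points $q_k,q_k'$ equal $u_k$, and $q_{k+1},q_{k+1}'$ equal $\frac35u_k$. The two subcells of $Q_k$ other than $Q_{k+1}$ share the vertex $p_k=\frac45u_k$, and for both of them $\Delta_w=(\frac25+o(1))|u_k|$. Lemma \ref{cell-lemma}(2), together with $\ell_k\geq|q_k|$, gives
\[
\ell_k\sim|u_k|\asymp(3/5)^k,\quad d(q_k,q_k')\leq(\tfrac23+o(1))\ell_k,\quad d(p_k,q_k)\leq(\tfrac15+o(1))\ell_k.
\]
We have $\frac{2\sqrt3}5+\frac15<0.9$. By Lemma \ref{cell-lemma}(3), there is $k_0\geq1$ such that, for $k\geq k_0$,
\begin{equation}\label{corner-eq}
d(q_k,q_k')\leq\ell_k,\qquad d(x,q_k)\leq0.9\,\ell_k\ \text{ for all }x\in Q_k\setminus Q_{k+1}.
\end{equation}
In particular, $Q_k$ lies within $1.9\,\ell_k$ of $v_0$.

We draw two consequences. Let $x\in Q_k\setminus Q_{k+1}$ with $k\geq k_0$, and let $y$ lie in the cell of level $k_0$ at $v_1$. The mirror image of \eqref{corner-eq} gives $d(q_k,y)\leq\ell_0-\ell_k$. Hence $d(x,y)\leq\ell_0-0.1\,\ell_k$, and so
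\begin{equation}\label{rigid-eq}
d(x,v_0)\leq19\,(\ell_0-d(x,y)).
\end{equation}
By continuity, this also holds for $x=v_0$. Next, if $a,b\notin Q_k$ with $k\geq k_0$, geodesics from $a$ and $b$ to $v_0$ pass through $q_k$ or $q_k'$. Thus
\begin{equation}\label{cusp-eq}
d(a,b)\leq d(a,v_0)+d(b,v_0)-\ell_k.
\end{equation}

\emph{Step 2: the lower bound.} Each $\GH(\HG,\HG_n)$ is positive, since $\HG$ is not homeomorphic to a finite graph. If the theorem fails, then along a subsequence there are closed correspondences $R_n\subseteq\HG\times\HG_n$ of distortion $o(\ell_n)$. We may assume that they converge for the Hausdorff distance in $\HG\times\HG$. By \eqref{crude-eq}, the limit is the graph of an isometry of $\HG$. A homeomorphism of the gasket permutes $v_0,v_1,v_2$, because these are its only points of ramification order $2$ \cite{Sierpinski}. Each permutation comes from a Euclidean symmetry of $\HG$, so we may assume that our isometry fixes these three points.

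Choose $(x_n,v_0),(y_n,v_1)\in R_n$. Then $x_n\to v_0$, $y_n\to v_1$ and $d(x_n,y_n)\geq\ell_0-o(\ell_n)$. By \eqref{rigid-eq}, $d(x_n,v_0)=o(\ell_n)$.

The midpoints of the two edges of $Q_n$ at $v_0$ are at distance $\ell_n/2$ from $v_0$, and $\ell_n$ from each other, for $d_n$. Points $a_n,b_n\in\HG$ corresponding to them are therefore at distance $\ell_n/2+o(\ell_n)$ from $v_0$, and $d(a_n,b_n)=\ell_n+o(\ell_n)$. Since $1.9\,(3/5)^3<\frac12$, they eventually lie outside $Q_{n+3}$. Now \eqref{cusp-eq} gives $\ell_{n+3}=o(\ell_n)$, a contradiction.
\end{proof}

\subsection{Generating Systems of Curves}

We retain from the gaskets only Lemma \ref{cell-lemma}(5). Theorem \ref{triple-thm} will show that no generality is lost.

\begin{definition}\label{system-def}
A \emph{generating system} on a compact metric space $(X,d)$ is a nonempty countable family $(C_j,\lambda_j)_{j\in J}$ such that:
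\begin{enumerate}
\item the \emph{weights} $\lambda_j$ are positive, and only finitely many exceed any given $r>0$,
\item each $C_j:[0,1]\to X$ is $\lambda_j$-Lipschitz,
\item if $f:X\to\R$ is continuous and each $f\circ C_j$ is $\lambda_j$-Lipschitz, then $f$ is $1$-Lipschitz.
\end{enumerate}
\end{definition}

The union $X_*$ of the curves is dense, since (3) applies to every multiple of the distance to $X_*$.

The edges of all levels of a gasket, run at constant speed and weighted by length, form a generating system. So do the curves of a \emph{piecewise $C^1$-fractal curve} \cite{LS,LLL}, viewed as a compact length space. Indeed, such a space has a dense set of endpoints $p$ from which each point $q$ is reached by a geodesic concatenation of the curves. Summing along it gives $|f(p)-f(q)|\leq d(p,q)$.

\begin{hypothesis}\label{main-hyp}
Let $(C_j,\lambda_j)_{j\in J}$ be a generating system on $(X,d)$. An \emph{arc} is a restriction of some $C_j$ to an interval $[s,t]$, run in either direction; it has length $\lambda_j(t-s)$. A finite nonempty set $F\subseteq J$ is \emph{connected} when $X_F=\bigcup_{j\in F}C_j([0,1])$ is connected. In that case, $d_F(x,y)$ is the infimum of the lengths of finite chains of arcs from $x$ to $y$ with indices in $F$, and we set
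\[
\delta_F=\sup_{x,y\in X_F}\big(d_F(x,y)-d(x,y)\big),\qquad h_F=\sup_{x\in X}d(x,X_F).
\]
\end{hypothesis}

We have $d\leq d_F<\infty$. The space $(X_F,d_F)$ is compact, so both metrics induce the same topology, and $(C_j,\lambda_j)_{j\in F}$ is a generating system on it.

We shall also need graphs which do not lie inside $X$.

\begin{definition}
An \emph{$r$-mesh} of $X$ is a finite connected graph $G$, with at least one edge and with positive edge weights, together with a map $\phi$ from its vertices to $X$, such that:
\begin{enumerate}
\item every point of $X$ is within $r$ of the range of $\phi$,
\item the weight of each edge $\{y,y'\}$ lies between $d(\phi y,\phi y')$ and $r$,
\item the path metric satisfies $d_G(y,y')\leq d(\phi y,\phi y')+r$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{mesh-lemma}
Assume Hypothesis \ref{main-hyp}, and let $r>0$. There is an $r$-mesh for which the range of $\phi$ lies in $X_*$ and contains a prescribed finite set $W_0\subseteq X_*$.
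\end{lemma}

\begin{proof}
Let $d^r(x,y)$ be the infimum of $\sum d(x_i,x_{i+1})$ over finite sequences from $x$ to $y$ with steps shorter than $r$. The function $\min\{d^r(x,\cdot),1+\diam X\}$ is locally $1$-Lipschitz. It is thus $1$-Lipschitz by Definition \ref{system-def}(3), and so $d^r=d$.

Enlarge $W_0$ within $X_*$ to make it $r/5$-dense. Join each pair $w,w'\in W_0$ by a sequence with steps shorter than $r$ and total length less than $d(w,w')+r/5$. After a small perturbation, these sequences lie in $X_*$. Take all their points as vertices, and join distinct vertices at distance at most $r$ by an edge weighted by that distance. Passing through nearby points of $W_0$ gives $d_G\leq d+r$. If there is only one vertex, duplicate it and join the copies by an edge of weight $r$.
\end{proof}

\begin{remark}
The identity $d^r=d$ shows that $X$ is a length space. Conversely, it holds in every compact length space, which therefore has a $2^{-k}$-mesh for each $k$. Geodesics representing all the edges of these meshes, with the same weights, form a generating system.
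\end{remark}

Let $G$ be an $r$-mesh, and let $x_0,\ldots,x_m\in X$ satisfy $d(x_p,x_{p+1})\leq h$, where $0<h\leq r$. To \emph{attach a rail} is to add new vertices $y_0,\ldots,y_m$ with $\phi y_p=x_p$, to join consecutive ones by edges of weight $h$, and to join each $y_p$ by an edge of weight $r$ to a vertex $w$ of $G$ with $d(x_p,\phi w)\leq r$. After attaching any finite number of rails to $G$, we obtain a graph $G'$ whose weights are at most $r$ and such that
\begin{equation}\label{rail-eq}
d(\phi y,\phi y')\leq d_{G'}(y,y')\leq d(\phi y,\phi y')+5r.
\end{equation}
For the upper bound, moving from $y,y'$ to $G$ costs at most $2r$ and changes the distance of their images by at most $2r$.

\subsection{Metric Convergence}

\begin{theorem}\label{GH-thm}
Assume Hypothesis \ref{main-hyp}. Let $F_n\subseteq J$ be connected sets such that each $j\in J$ eventually lies in $F_n$. Then $h_{F_n}\to0$, and $\GH(X,X_{F_n})\to0$ if and only if $\delta_{F_n}\to0$.
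\end{theorem}

\begin{proof}
The first assertion holds because $X_*$ is dense in the compact space $X$. For any connected $F$, the correspondence
\begin{equation}\label{RF-eq}
R_F=\{(x,y)\in X\times X_F:d(x,y)\leq h_F\}\quad\text{satisfies}\quad\dis R_F\leq\delta_F+2h_F.
\end{equation}
This proves sufficiency.

Conversely, let $R_n\subseteq X\times X_{F_n}$ be closed correspondences with $\dis R_n\to0$. Suppose that $d_{F_n}(y_n,y_n')-d(y_n,y_n')\geq c>0$ along a subsequence, and choose $(x_n,y_n),(x_n',y_n')\in R_n$. We may assume that these pairs converge to $(x,y)$ and $(x',y')$, and that $R_n$ converges to a set $R$ for the Hausdorff distance in $X\times X$. Since $d\leq d_{F_n}$ and $h_{F_n}\to0$, the set $R$ is the graph of a $1$-Lipschitz surjection of $X$. Such a map of a compact metric space is an isometry \cite[Theorem 1.6.15]{BBI}. Hence $d_{F_n}(y_n,y_n')\to d(x,x')=d(y,y')$, a contradiction.
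\end{proof}

To carry our lower bounds over to spectral triples, we need the functional analytic form of the Gromov--Hausdorff distance.

\begin{definition}[\cite{LatDual,LatSpec}]
A \emph{tunnel} $(\D,\Lip,\pi_1,\pi_2)$ between quantum compact metric spaces $(\A_1,\Lip_1)$ and $(\A_2,\Lip_2)$ is a quantum compact metric space $(\D,\Lip)$ with *-epimorphisms $\pi_i:\D\to\A_i$ such that $\Lip_i$ is the quotient of $\Lip$ by $\pi_i$. Its \emph{extent} is the least $\chi$ such that, for both $i$, each state of $\D$ is within $\chi$, for $\mk_\Lip$, of a state factoring through $\pi_i$.
\end{definition}

The state spaces of the $\A_i$ embed isometrically in that of $\D$. Comparing states shows that, for self-adjoint $b\in\D$,
\begin{equation}\label{norm-eq}
\|\pi_i(b)\|\leq\|b\|\leq\|\pi_i(b)\|+\chi\,\Lip(b).
\end{equation}
By compactness, the infimum defining the quotient seminorm is attained. The next lemma is an elementary quantitative form of the fact that tunnels induce the Gromov--Hausdorff topology on compact metric spaces \cite{LatDual}.

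\begin{lemma}\label{lower-lemma}
If there is a tunnel of extent $\chi$ between $(C(X_1),\Lip_{d_1})$ and $(C(X_2),\Lip_{d_2})$, then $|\diam X_1-\diam X_2|\leq2\chi$ and $\GH(X_1,X_2)\leq3\chi$.
\end{lemma}

\begin{proof}
The state space of $C(X_i)$ has the same diameter as $X_i$, which gives the first bound. Let $x\in X_1$, and lift $f=d_1(x,\cdot)$ to $b$ with $\Lip(b)\leq1$. Set $g=\pi_2(b)$. Some probability measure on $X_2$ is within $\chi$ of $x$, so $g(y)\leq\chi$ for some $y\in X_2$. Some probability measure $\mu$ on $X_1$ is within $\chi$ of $y$, so $\mk_\Lip(x,\mu)=\mu(f)\leq2\chi$. Thus $\mk_\Lip(x,y)\leq3\chi$. The roles of $X_1$ and $X_2$ can be exchanged.
\end{proof}

\section{Convergence of Spectral Triples}

\subsection{Spectral Triples for Systems of Curves}

On $\mathscr{J}=L^2([0,1],\C^2)$, consider the self-adjoint operator
\[
\partial(u,v)=(v',-u'),\qquad\dom\partial=\{(u,v)\in H^1([0,1],\C^2):v(0)=u(1)=0\}.
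\]
It has the orthonormal eigenbasis $e_k(t)=(\cos\mu_kt,\sin\mu_kt)$, with eigenvalues $\mu_k=\pi(k+\frac12)$, $k\in\Z$. Functions on $[0,1]$ act by multiplication. This is the interval triple of \cite{CIL,LS,LLL}. There, $f$ acts on $L^2([-1,1])$ by $f(|t|)$ and the eigenvectors are $\exp(i\pi kt)$. One passes to our picture by multiplying by $\exp(i\pi t/2)$ and separating even and odd parts.

Let $X$ be a compact Hausdorff space, let $C_j:[0,1]\to X$, $j\in J$, be continuous, and let the $\lambda_j$ satisfy Definition \ref{system-def}(1). We set
\begin{equation}\label{triple-eq}
\T=(C(X),\Hil,D),\qquad\Hil=\bigoplus_{j\in J}\mathscr{J},\qquad D=\bigoplus_{j\in J}\lambda_j^{-1}\partial,
\end{equation}
where $f\in C(X)$ acts on the $j$-th summand as $f\circ C_j$. On that summand $|D|\geq\pi/(2\lambda_j)$, so $D$ has compact resolvent.

\begin{theorem}\label{triple-thm}
The triple $\T$ is a metric spectral triple if and only if $(C_j,\lambda_j)_{j\in J}$ is a generating system for some metric $d$ inducing the topology of $X$. In that case, $\Lip_D=\Lip_d$.
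\end{theorem}

\begin{proof}
Since $[\partial,f](u,v)=f'\cdot(v,-u)$, the number $\Lip_D(f)$ is the supremum over $j$ of $\lambda_j^{-1}$ times the Lipschitz constant of $f\circ C_j$. For a generating system, this supremum is $\Lip_d(f)$, and the representation is faithful because $X_*$ is dense. Conversely, if $\T$ is metric, let $d$ be the restriction of $\mk_{\Lip_D}$ to $X$. Conditions (2) and (3) of Definition \ref{system-def} then follow from the formula for $\Lip_D$.
\end{proof}

Under Hypothesis \ref{main-hyp}, we write $\T_F$ for the triple of $(C_j,\lambda_j)_{j\in F}$ on $X_F$, where $F$ is connected. A \emph{graph triple} is the triple of a finite connected metric graph, for a covering by edge-disjoint simple edge paths, run at constant speed and weighted by length.

\subsection{Modular Convergence}

Throughout, $\{i,k\}=\{1,2\}$.

\begin{definition}[\cite{LatSpec}]
A \emph{metrical tunnel} between two metric spectral triples $(\A_i,\Hil_i,D_i)$ is given by the following data:
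\begin{enumerate}
\item a tunnel $(\D,\Lip,\pi_1,\pi_2)$ between the $(\A_i,\Lip_{D_i})$, and a tunnel $(\E,\mathsf{Q},\varpi_1,\varpi_2)$ from $(\C,0)$ to itself;
\item a Hilbert $\E$-module $\mathscr{P}$ on which $\D$ acts by adjointable operators, and a norm $\TN\geq\|\cdot\|$ on a dense subspace of $\mathscr{P}$, with compact unit ball, such that
\begin{gather*}
\TN(b\omega)\leq(\|b\|+\Lip(b))\TN(\omega),\\
\max\{\mathsf{Q}(\Re\ip\omega{\omega'}),\mathsf{Q}(\Im\ip\omega{\omega'})\}\leq2\,\TN(\omega)\TN(\omega');
\end{gather*}
\item linear surjections $\Pi_i:\mathscr{P}\to\Hil_i$ such that $\DN_i$ is the quotient of $\TN$, and
\[
\Pi_i(b\omega e)=\pi_i(b)\Pi_i(\omega)\varpi_i(e),\qquad\ip{\Pi_i\omega}{\Pi_i\omega'}=\varpi_i(\ip\omega{\omega'}).
\]
\end{enumerate}
Its \emph{extent} $\chi$ is the larger of the extents of the two tunnels in (1).
\end{definition}

The states $\varpi_1,\varpi_2$ are within $\chi$ of each other, so
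\begin{equation}\label{inner-eq}
|\ip{\Pi_1\omega}{\Pi_1\omega'}-\ip{\Pi_2\omega}{\Pi_2\omega'}|\leq4\chi\,\TN(\omega)\TN(\omega').
\end{equation}
All our upper bounds come from one construction.

\begin{hypothesis}\label{tunnel-hyp}
Let $\T_i=(C(X_i),\Hil_i,D_i)$ be metric spectral triples with $\Lip_{D_i}=\Lip_{d_i}$. Let $\eps>0$ and $0\leq\gamma\leq\eps$. We assume the following.
\begin{enumerate}
\item $R\subseteq X_1\times X_2$ is a correspondence with $\dis R\leq2\eps$. For $f=(f_1,f_2)$ in $C(X_1)\oplus C(X_2)$, we set $\|f\|_R=\sup_{(x_1,x_2)\in R}|f_1(x_1)-f_2(x_2)|$.
\item $\Hil_i=\Hil_i^\flat\oplus\Hil_i^\sharp$, where both summands reduce $C(X_i)$ and $D_i$, and $|D_i|\geq\eps^{-1/2}$ on $\Hil_i^\sharp$. We write $\xi=\xi^\flat+\xi^\sharp$ accordingly.
\item $\Hil_2^\flat$ is a closed subspace of $\Hil_1^\flat$, and $\|f_1\eta-f_2\eta\|\leq\|f\|_R\|\eta\|$ for $\eta\in\Hil_2^\flat$.
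\item There are linear contractions $A_i:\Hil_i^\flat\to\Hil_k^\flat$ such that, for $\xi\in\Hil_i^\flat\cap\dom D_i$, $\zeta\in\Hil_k^\flat\cap\dom D_k$ and $|t|\leq1/\eps$, we have $A_i\xi\in\dom D_k$ and
\begin{gather*}
\|D_kA_i\xi\|\leq\|D_i\xi\|,\qquad\|A_i\xi-\xi\|\leq\gamma\|D_i\xi\|,\\
|\ip{(U_k(t)A_i-A_iU_i(t))\xi}{\zeta}|\leq\gamma\|D_i\xi\|\,\|D_k\zeta\|.
\end{gather*}
\end{enumerate}
\end{hypothesis}

\begin{lemma}\label{tunnel-lemma}
Assume Hypothesis \ref{tunnel-hyp}. Let $\D=C(X_1)\oplus C(X_2)$, $\E=\C\oplus\C$ and $\mathscr{P}=\Hil_1\oplus\Hil_2$. Set
\begin{align*}
\Lip(f)&=\max\{\Lip_{d_1}(f_1),\Lip_{d_2}(f_2),\eps^{-1}\|f\|_R\},\qquad\mathsf{Q}(z_1,z_2)=\eps^{-1}|z_1-z_2|,\\
\mathsf{N}(\omega)^2&=\eps^{-2}\|\omega_1^\flat-\omega_2^\flat\|^2+\eps^{-1}\|\omega_1^\sharp\|^2+\eps^{-1}\|\omega_2^\sharp\|^2,\\
\TN(\omega)&=\max\{\DN_1(\omega_1),\DN_2(\omega_2),\mathsf{N}(\omega)\}.
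\end{align*}
With the coordinate projections, these data form a metrical tunnel of extent $\eps$.
\end{lemma}

\begin{proof}
Since $\dis R\leq2\eps$, the formula
\[
\bar d(x_1,x_2)=\eps+\inf_{(y_1,y_2)\in R}\big(d_1(x_1,y_1)+d_2(y_2,x_2)\big)
\]
extends $d_1$ and $d_2$ to a metric on $X_1\sqcup X_2$, whose Lipschitz seminorm is $\Lip$. By McShane's extension theorem, $(\D,\Lip)$ gives a tunnel. Each point is within $\eps$ of both $X_1$ and $X_2$, so by convexity its extent is at most $\eps$. The tunnel $(\E,\mathsf{Q})$ has extent $\eps$.

The norm $\TN$ dominates the module norm $\max_i\|\omega_i\|$. Its unit ball is closed in the product of the compact unit balls of the $\DN_i$. Given $\xi\in\dom D_i$, let $\omega_i=\xi$ and $\omega_k=A_i\xi^\flat$. Then $\DN_k(\omega_k)\leq\DN_i(\xi)$, and
\[
\mathsf{N}(\omega)^2\leq\|D_i\xi^\flat\|^2+\|D_i\xi^\sharp\|^2=\|D_i\xi\|^2.
\]
So $\DN_i$ is the quotient of $\TN$.

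We turn to the Leibniz inequalities. The first one holds for each $\DN_i$. Writing
\[
f_1\omega_1^\flat-f_2\omega_2^\flat=f_1(\omega_1^\flat-\omega_2^\flat)+(f_1\omega_2^\flat-f_2\omega_2^\flat),
\]
we find $\mathsf{N}(f\omega)\leq\|f\|\mathsf{N}(\omega)+\Lip(f)\|\omega_2\|$. Hence it holds for $\TN$.

For $\xi\in\dom D_i$, we have $\|\xi^\flat\|^2+\eps^{-1}\|\xi^\sharp\|^2\leq\DN_i(\xi)^2$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{key-eq}
|\ip{\xi^\flat}{\omega_1^\flat-\omega_2^\flat}|+|\ip{\xi^\sharp}{\omega_i^\sharp}|\leq\eps\,\DN_i(\xi)\,\mathsf{N}(\omega).
\end{equation}
For $\omega,\zeta\in\dom\TN$, the difference $\ip{\omega_1}{\zeta_1}-\ip{\omega_2}{\zeta_2}$ equals
\[
\Big[\ip{\omega_1^\flat-\omega_2^\flat}{\zeta_1^\flat}+\ip{\omega_1^\sharp}{\zeta_1^\sharp}\Big]
+\Big[\ip{\omega_2^\flat}{\zeta_1^\flat-\zeta_2^\flat}-\ip{\omega_2^\sharp}{\zeta_2^\sharp}\Big].
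\]
By \eqref{key-eq}, each bracket has modulus at most $\eps\,\TN(\omega)\TN(\zeta)$. This is the second Leibniz inequality.
\end{proof}

\subsection{Convergence of Spectral Triples}

We use the spectral propinquity in its present form \cite{LatCont,LatAC}.

\begin{definition}
The \emph{$\eps$-reach} of a metrical tunnel is
\[
\max_{i}\ \sup_{\DN_i(\xi)\leq1}\ \inf_{\DN_k(\eta)\leq1}\ \sup_{\substack{0\leq t\leq1/\eps\\ \TN(\omega)\leq1}}
\big|\ip{U_i(t)\xi}{\Pi_i\omega}-\ip{U_k(t)\eta}{\Pi_k\omega}\big|.
\]
The \emph{spectral propinquity} $\spec$ is the minimum of $\sqrt2/2$ and of the infimum of all $\eps>0$ for which some metrical tunnel has extent and $\eps$-reach less than $\eps$.
\end{definition}

\begin{remark}
In \cite{LLL}, the time ranges over $|t|\leq1/\eps$, and may be changed on one side by an approximate isometric automorphism of $\R$. Our theorems hold for that version too, with the same constants. Their upper bounds are proved for $|t|\leq1/\eps$ with no change of time, and their lower bounds use only the extent. In the proof of Theorem \ref{closure-thm}, the changes of time converge along the ultrafilter to $t\mapsto\pm t$. The sign is immaterial, because $(u,v)\mapsto(u,-v)$ commutes with functions and conjugates $\partial$ to $-\partial$.
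\end{remark}

\begin{lemma}\label{reach-lemma}
Under Hypothesis \ref{tunnel-hyp}, we have $\spec(\T_1,\T_2)\leq\eps+2\gamma$.
\end{lemma}

\begin{proof}
We use the tunnel of Lemma \ref{tunnel-lemma}. Let $\DN_i(\xi)\leq1$, $\eta=A_i\xi^\flat$ and $\xi_t=U_i(t)\xi$. For $\TN(\omega)\leq1$ and $|t|\leq1/\eps$,
\begin{align*}
\ip{\xi_t}{\omega_i}-\ip{U_k(t)\eta}{\omega_k}
={}&\Big[\ip{\xi_t^\sharp}{\omega_i^\sharp}+\ip{\xi_t^\flat}{\omega_i^\flat-\omega_k^\flat}\Big]+\ip{\xi_t^\flat-A_i\xi_t^\flat}{\omega_k^\flat}\\
&+\ip{(A_iU_i(t)-U_k(t)A_i)\xi^\flat}{\omega_k^\flat}.
\end{align*}
The bracket has modulus at most $\eps$ by \eqref{key-eq}. Each of the other two terms has modulus at most $\gamma$.
\end{proof}

\begin{theorem}\label{compare-thm}
Let $\T$ and $\T'$ be the triples of generating systems $(C_j,\lambda_j)_{j\in J}$ on $X$ and $(C_j',\lambda_j')_{j\in J'}$ on $X'$. Let $F\subseteq J\cap J'$ be a set on which $\lambda_j=\lambda_j'$, and assume that all the other weights of both systems are at most $\lambda$. Let $R\subseteq X\times X'$ be a correspondence which contains $(C_j(t),C_j'(t))$ for all $j\in F$ and $t\in[0,1]$. Then
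\[
\spec(\T,\T')\leq\max\left\{\frac{\dis R}{2},\ \frac{4\lambda^2}{\pi^2}\right\}.
\]
\end{theorem}

\begin{proof}
Let $\eps$ exceed this maximum. Hypothesis \ref{tunnel-hyp} holds with $\Hil_1^\flat=\Hil_2^\flat=\bigoplus_{j\in F}\mathscr{J}$, with $A_i$ the identity, and with $\gamma=0$. Indeed, on the remaining summands the Dirac operators are at least $\pi/(2\lambda)\geq\eps^{-1/2}$ in modulus. We apply Lemma \ref{reach-lemma}.
\end{proof}

\begin{remark}
Both terms are sharp. The first is attained in Theorem \ref{gasket-thm}. For the second, let $\T'$ be the triple of the single curve $[0,1]$. Form $\T$ by adding the curve $[0,\lambda]$, where $\lambda=1/(2N)$ for an integer $N\geq1$. The theorem gives $\spec(\T,\T')\leq(\pi N)^{-2}$. The new summand contains an eigenvector $\xi$ for $\pi N$ with $\DN(\xi)=1$. We have $U(2)\xi=\xi$, whereas $U'(2)=-1$. Testing the reach at $t=0$ and $t=2$ against a lift of $\xi$ shows that $\spec(\T,\T')\geq\|\xi\|^2=(1+\pi N)^{-2}$.
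\end{remark}

We come to our main result. The converse implication uses the compactness method by which Latr\'emoli\`ere proved the coincidence property of $\spec$ and the continuity of spectra \cite{LatSpec,LatCont}.

\begin{theorem}\label{closure-thm}
For a metric spectral triple $\T=(\A,\Hil,D)$, the following assertions are equivalent:
\begin{enumerate}
\item $\T$ is unitarily equivalent to a direct sum of the form \eqref{triple-eq},
\item $\T$ is a limit of graph triples for $\spec$,
\item $\T$ is a limit, for $\spec$, of triples $\T_n$ of generating systems.
\end{enumerate}
In the setting of \textup{(3)}, list the weights of each system in nonincreasing order, completed by zeros. Then, for each $j$, the $j$-th weight of $\T_n$ converges to that of $\T$.
\end{theorem}

\begin{proof}
Assume (1). By Theorem \ref{triple-thm}, we may assume Hypothesis \ref{main-hyp}. Let $0<r\leq1$, let $F=\{j:\lambda_j>r\}$, and choose an $r$-mesh. For each $j\in F$, let $m_j=\lceil\lambda_j/r\rceil$, and attach a rail along the points $C_j(p/m_j)$ with $h=\lambda_j/m_j$. Let $\Gamma$ be the resulting metric graph. Its curves are the rails $C_j'$, of length $\lambda_j$, and each remaining edge. This defines a graph triple $\T'$.

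Let $R$ consist of the pairs $(x,z)\in X\times\Gamma$ such that $d(x,\phi y)\leq r$ and $d_\Gamma(z,y)\leq r$ for some vertex $y$. It is a correspondence containing all $(C_j(t),C_j'(t))$ with $j\in F$, and $\dis R\leq9r$ by \eqref{rail-eq}. Theorem \ref{compare-thm} gives $\spec(\T,\T')\leq5r$. So (2) holds, and (2) clearly implies (3).

\medskip

Assume (3), and write $\T_n=(C(X_n),\Hil_n,D_n)$. Choose metrical tunnels from $\T_n$ to $\T$ with extent and $\eps_n$-reach less than $\eps_n$, where $\eps_n\to0$. We fix a free ultrafilter on $\N$, and take all limits along it.

\emph{Step 1: limits of vectors.} Let $\mathscr{B}$ be the space of sequences $\eta=(\eta_n)$ with $\eta_n\in\Hil_n$ and $\sup_n\DN_n(\eta_n)<\infty$. Lift each $\eta_n$ to the $n$-th tunnel so that the norms $\TN$ stay bounded, and project the lifts to $\Hil$. We obtain a sequence in a ball of $\DN$, which is compact. It has a limit $\Theta(\eta)\in\dom D$. By \eqref{inner-eq}, this limit does not depend on the lifts, $\Theta$ is linear, and
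\begin{equation}\label{isometry-eq}
\ip{\Theta(\eta)}{\Theta(\zeta)}=\lim\ip{\eta_n}{\zeta_n}.
\end{equation}
Lifting a fixed vector of $\dom D$ to each tunnel shows that $\Theta$ maps $\mathscr{B}$ onto $\dom D$.

Suppose that $\DN_n(\eta_n)\leq1$. Let $\xi_n\in\Hil$ be a vector provided for $\eta_n$ by the definition of the reach, and let $\xi=\lim\xi_n$. We test against lifts of an arbitrary $\zeta\in\mathscr{B}$ and use \eqref{isometry-eq}. This gives $\Theta((U_n(t)\eta_n)_n)=U(t)\xi$ for all $t\geq0$. At $t=0$ we find $\xi=\Theta(\eta)$. Therefore,
\begin{equation}\label{dynamics-eq}
\Theta\big((U_n(t)\eta_n)_n\big)=U(t)\Theta(\eta)\qquad(\eta\in\mathscr{B},\ t\geq0).
\end{equation}

\emph{Step 2: limits of functions and points.} Let $\mathscr{A}$ be the real algebra of sequences $f=(f_n)$ of real functions $f_n\in C(X_n)$ for which $\|f_n\|+\Lip_{D_n}(f_n)$ is bounded. The same procedure, with \eqref{norm-eq} in place of \eqref{inner-eq}, gives a linear surjection $\theta:\mathscr{A}\to\dom\Lip_D$ with $\theta(1)=1$ and $\|\theta(f)\|=\lim\|f_n\|$.

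By the first Leibniz inequality, products of bounded lifts are bounded lifts. Hence $\theta(f)\Theta(\eta)=\Theta((f_n\eta_n)_n)$. Since $\A$ acts faithfully, $\theta$ is multiplicative. Thus $\A$ is commutative, say $\A=C(X)$.

Given points $x_n\in X_n$, the map $\theta(f)\mapsto\lim f_n(x_n)$ is well defined, contractive, unital and multiplicative. It is therefore the evaluation at a point of $X$, which we call $\lim x_n$.

\emph{Step 3: the Dirac operator.} Order the curves $C_{n,j}$ of $\T_n$ so that $\lambda_{n,0}\geq\lambda_{n,1}\geq\cdots$, completing the list by zeros. Let $\lambda_j=\lim\lambda_{n,j}\in[0,\infty]$ and $J=\{j:\lambda_j>0\}$. For $j\in J$ and $k\in\Z$, let $e_{n,j,k}$ be the vector $e_k$ in the $j$-th summand of $\Hil_n$ if $\lambda_{n,j}\geq\min\{1,\lambda_j/2\}$, and $0$ otherwise. Set $E_{j,k}=\Theta((e_{n,j,k})_n)$.

By \eqref{isometry-eq} and \eqref{dynamics-eq}, the $E_{j,k}$ are orthonormal and $DE_{j,k}=(\mu_k/\lambda_j)E_{j,k}$. Since $D$ has compact resolvent, every $\lambda_j$ is finite and $\lambda_j\to0$.

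We check that these vectors form a basis. Let $M>0$, and let $j_0$ be the first index with $\lambda_{j_0}<\pi/(2M)$. For all $n$ in some member of the ultrafilter, $\lambda_{n,j_0}<\pi/(2M)$ and $\lambda_{n,0}\leq\lambda_0+1$. For these $n$, the basis vectors of $\Hil_n$ with eigenvalue in $[-M,M]$ have indices in a fixed finite set $I\subseteq J\times\Z$. So, for $\eta\in\mathscr{B}$,
\[
\|\Theta(\eta)\|^2\leq\sum_{(j,k)\in I}|\ip{E_{j,k}}{\Theta(\eta)}|^2+M^{-2}\sup_n\|D_n\eta_n\|^2.
\]
Letting $M\to\infty$ proves completeness. In particular, $J\neq\emptyset$.

\emph{Step 4: the curves.} For $j\in J$, let $C_j(t)=\lim C_{n,j}(t)$. If $a=\theta(f)$, the functions $f_n\circ C_{n,j}$ converge pointwise to $a\circ C_j$. Their Lipschitz constants are bounded along the ultrafilter, so the convergence is uniform. Hence $C_j$ is continuous, and
\[
\ip{E_{j,k}}{aE_{j',k'}}=\lim\ip{e_{n,j,k}}{f_ne_{n,j',k'}}=
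\begin{cases}\ip{e_k}{(a\circ C_j)e_{k'}}&\text{if }j=j',\\0&\text{otherwise.}\end{cases}
\]
The basis $(E_{j,k})$ thus identifies $\T$ with the triple \eqref{triple-eq}, which proves (1).

Finally, the spectrum of $D$, with multiplicities, determines the weights. The least positive eigenvalue gives the largest weight; we remove the eigenvalues of one such curve and repeat. So the limits $\lambda_j$ do not depend on the ultrafilter, and they are ordinary limits.
\end{proof}

The graphs built in this proof contain auxiliary short edges. We now determine when the curves of $X$ suffice.

\begin{theorem}\label{subsystem-thm}
Assume Hypothesis \ref{main-hyp}. For every connected $F\subseteq J$,
\begin{equation}\label{subsystem-eq}
\spec(\T_F,\T)\leq\max\left\{\frac{\delta_F}2+h_F,\ \frac4{\pi^2}\sup_{j\notin F}\lambda_j^2\right\}.
\end{equation}
For any sequence of connected sets $F_n$, we have $\spec(\T_{F_n},\T)\to0$ if and only if $\delta_{F_n}\to0$ and each $j\in J$ eventually lies in $F_n$.
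\end{theorem}

\begin{proof}
Theorem \ref{compare-thm} and \eqref{RF-eq} give \eqref{subsystem-eq}. With Theorem \ref{GH-thm}, this proves sufficiency.

Conversely, assume convergence. Let $j\in J$, and let $N$ be the number of weights of $\T$ which are at least $\lambda_j$. If $j\notin F_n$, then the $N$-th largest weight of $\T_{F_n}$ is at most $\max(\{0\}\cup\{\lambda_l:\lambda_l<\lambda_j\})$, a fixed number smaller than $\lambda_j$. By the last assertion of Theorem \ref{closure-thm}, this happens for only finitely many $n$. Lemma \ref{lower-lemma} gives $\GH(X,X_{F_n})\to0$, and Theorem \ref{GH-thm} gives $\delta_{F_n}\to0$.
\end{proof}

Under the hypothesis of \cite{LLL}, we have $d_{F_n}=d$ on a set $V_n$ which is $\rho_n$-dense in $X_{F_n}$, with $\rho_n\to0$. Then $\delta_{F_n}\leq4\rho_n$, and we recover the main theorem of that paper.

\begin{corollary}\label{chain-cor}
Assume Hypothesis \ref{main-hyp}. Some sequence $(\T_{F_n})$, with $F_n$ connected, converges to $\T$ if and only if, for all $x,y\in X_*$, the distance $d(x,y)$ is the infimum of the lengths of finite chains of arcs from $x$ to $y$.
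\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{subsystem-thm}. For sufficiency, let $0<r\leq1$ and $F_0=\{j:\lambda_j>r\}$. Choose a finite set $W_0\subseteq X_*$ such that each point of each curve of $F_0$ is joined to $W_0$ by an arc of that curve of length at most $r$. Take the mesh given by Lemma \ref{mesh-lemma}. For each edge $\{y,y'\}$, of weight $w$, join $\phi y$ to $\phi y'$ by a chain of arcs of length at most $(1+r)w$. Let $F$ consist of $F_0$ and of the indices of these arcs.

The set $F$ is connected, and each point of $X_F$ is within $3r$ of the range of $\phi$ for $d_F$. Hence $d_F\leq6r+(1+r)(d+7r)$, and so $\delta_F\leq(20+\diam X)r$. We let $r\to0$ and apply Theorem \ref{subsystem-thm}.
\end{proof}

\begin{example}
The condition can fail for a piecewise $C^1$-fractal curve. Let $X$ be the closure of the union of the boundaries of the rectangles
\[
[p2^{-k},(p+1)2^{-k}]\times[2^{-k-1},2^{-k}],\qquad k\geq0,\ 0\leq p<2^k.
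\]
As curves, take all the dyadic subsegments of their sides, and the segment $[0,1]\times\{0\}$. The endpoints of positive height are dense. From such an endpoint, every point of $X$ is reached by a geodesic concatenation of dyadic segments, which ends with an infinite staircase if the target has height $0$. Yet the bottom segment meets no other curve. So no sequence $(\T_{F_n})$ converges to $\T$, although graph triples do by Theorem \ref{closure-thm}.
\end{example}

We return to the gaskets. Let $\T$ be the triple of all the edges, and let $\T_n$ be the triple of the edges of level at most $n$. Its underlying metric space is $(X_n,d_n)$.

\begin{theorem}\label{gasket-thm}
On the \Siep{} gasket, for all $n\geq2$,
\[
\spec(\T_n,\T)=2^{-n-1}.
\]
On the harmonic gasket, there is $c>0$ such that, for all $n\geq0$,
\[
c\,(3/5)^n\leq\spec(\T_n,\T)\leq3\,(3/5)^n.
\]
\end{theorem}

\begin{proof}
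On $\SG$, let $s=2^{-n}$. The omitted edges have length at most $s/2$. Theorems \ref{SG-thm} and \ref{compare-thm} give $\spec(\T_n,\T)\leq\max\{s/2,s^2/\pi^2\}=s/2$. The diameters differ by at least $s$, so every tunnel has extent at least $s/2$ by Lemma \ref{lower-lemma}.

On $\HG$, the omitted edges have length at most $(3/5)^n$ by Lemma \ref{cell-lemma}. The upper bound follows from \eqref{crude-eq} and \eqref{subsystem-eq}, since $\frac2{\sqrt3}+\sqrt3<3$. The lower bound follows from Theorem \ref{HG-thm} and Lemma \ref{lower-lemma}.
\end{proof}

\section{Finite Dimensional Approximations}

\subsection{Discretization of the Curves}

We use the staggered grid familiar from \cite{Yee,Susskind}. The reach involves times as large as $1/\eps$, so we add a cubic term which corrects the low eigenvalues. We rescale $\lambda^{-1}\partial$ to the operator $D(u,v)=(v',-u')$ on $\Hil=L^2([0,\lambda],\C^2)$, with $v(0)=u(\lambda)=0$.

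\begin{lemma}\label{grid-lemma}
There is a universal constant $c_0$ with the following property. Let $0<\eps\leq1$, $\lambda>0$, $m=\lceil\lambda/\eps\rceil$ and $h=\lambda/(m+\frac12)$. There are a subspace $\mathscr{E}\subseteq\Hil$ of dimension $2m$, a self-adjoint operator $D'$ on $\mathscr{E}$, and a unital *-representation of $\C^{m+1}$ on $\mathscr{E}$, such that, for $g=(g_0,\ldots,g_m)$:
\begin{enumerate}
\item $\|[D',g]\|\leq(1+c_0\eps)\max_p|g_{p+1}-g_p|/h$,
\item $\|f\eta-g\eta\|\leq\|\eta\|\sup\{|f(x)-g_p|:|x-ph|\leq h\}$ for $f\in C([0,\lambda])$ and $\eta\in\mathscr{E}$,
\item there are contractions $A_1:\Hil\to\mathscr{E}$ and $A_2:\mathscr{E}\to\Hil$ which satisfy the inequalities of Hypothesis \ref{tunnel-hyp}(4) for $D_1=D$, $D_2=D'$, $\gamma=\pi\eps$ and $|t|\leq1/\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The grid.} Let $\mathscr{E}$ consist of the pairs of step functions $(u,v)$ such that
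\[
u=u_p\text{ on }[ph,(p+1)h]\ \ (0\leq p<m),\qquad v=v_p\text{ on }[(p-\tfrac12)h,(p+\tfrac12)h]\ \ (1\leq p\leq m),
\]
and which vanish elsewhere. We set $u_m=v_0=0$. Let $g$ multiply $u_p$ and $v_p$ by $g_p$; then (2) holds. Define a self-adjoint operator $D_h(u,v)=(\tilde u,\tilde v)$ on $\mathscr{E}$ by
\[
\tilde u_p=\frac{v_{p+1}-v_p}h,\qquad\tilde v_p=-\frac{u_p-u_{p-1}}h.
\]
The commutator $[D_h,g]$ is block diagonal for the pairs $(u_p,v_{p+1})$, and its norm is $\max_p|g_{p+1}-g_p|/h$.

Let $S:\dom D\to\mathscr{E}$ be the sampling map given by $u_p=u((p+\frac12)h)$ and $v_p=v(ph)$. On each interval $[qh/2,(q+1)h/2]$, each component of $S\xi$ equals the value of that component of $\xi$ at one endpoint. By the Cauchy--Schwarz inequality,
\begin{equation}\label{sample-eq}
\|S\xi-\xi\|\leq\tfrac h2\|D\xi\|.
\end{equation}

The eigenvectors of $D$ are $\varphi_\mu=\lambda^{-1/2}(\cos\mu x,\sin\mu x)$, for $\mu\in\frac\pi\lambda(\Z+\frac12)$. We call $\mu$ \emph{low} if $|\mu|<\pi/h$; there are $2m$ low eigenvalues. For these, a direct computation gives $D_hS\varphi_\mu=\mu'S\varphi_\mu$ with $\mu'=\frac2h\sin\frac{\mu h}2$. Also,
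\[
\|S\varphi_\mu\|^2=\frac h\lambda\Big(m-\frac12\sum_{q=1}^{2m}\cos\big(q(\mu h+\pi)\big)\Big)=\frac h\lambda\Big(m+\frac12\Big)=1,
\]
because $e^{i(\mu h+\pi)}$ is a $(2m+1)$-th root of unity other than $1$. The numbers $\mu'$ are distinct, so these vectors form an orthonormal basis of $\mathscr{E}$.

\emph{The correction.} Fix a smooth, even, compactly supported function $\kappa:\R\to[0,1]$ equal to $1$ on $[-1,1]$. Write $\psi(x)=x^3\kappa(x)/24=\int\hat\psi(\tau)e^{i\tau x}\,d\tau$, and set
\[
c_0=\int|\tau\hat\psi(\tau)|\,d\tau,\qquad D'=D_h+h^2\eps^{-3/2}\psi(\sqrt\eps\,D_h).
\]
We have $\|[e^{isD_h},g]\|\leq|s|\,\|[D_h,g]\|$ and $h\leq\eps$. So the commutator of $g$ with the added term has norm at most $c_0\eps\|[D_h,g]\|$, which proves (1).

The eigenvalue of $D'$ on $S\varphi_\mu$ is $\nu=\mu'+\frac{h^2}{24}\mu'^3\kappa(\sqrt\eps\,\mu')$, which has the sign of $\mu$. Since $\mu=\frac2h\arcsin\frac{h\mu'}2$ and $\arcsin y\geq y+y^3/6$ on $[0,1]$, we have
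\begin{equation}\label{nu-eq}
\tfrac2\pi|\mu|\leq|\mu'|\leq|\nu|\leq|\mu|,\qquad\Big|\frac1\nu-\frac1\mu\Big|\leq\Big|\frac1{\mu'}-\frac1\mu\Big|\leq\frac h2.
\end{equation}
The last inequality uses $0\leq1/\sin y-1/y\leq1$ on $(0,\pi/2]$.

If $|\mu|\leq\eps^{-1/2}$, then $\kappa(\sqrt\eps\,\mu')=1$ and $y=h|\mu'|/2\leq\frac12$. In that range $\arcsin y-y-y^3/6\leq y^5$, so $|\mu-\nu|\leq h^4|\mu|^5\leq\eps^2\mu^2$. If $|\mu|>\eps^{-1/2}$, then $2\leq2\eps\mu^2$. In both cases, for $|t|\leq1/\eps$,
\begin{equation}\label{phase-eq}
|e^{-it\mu}-e^{-it\nu}|\leq2\eps\mu^2\leq\pi\eps|\mu\nu|.
\end{equation}

\emph{The maps.} Let $P$ be the projection onto the span of the low eigenvectors. Set $A_1=SP$, and $A_2S\varphi_\mu=(\nu/\mu)\varphi_\mu$ for low $\mu$. By \eqref{nu-eq}, both maps are contractions, $\|D'A_1\xi\|\leq\|D\xi\|$ and $\|DA_2\eta\|=\|D'\eta\|$. By \eqref{sample-eq} and \eqref{nu-eq},
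\begin{align*}
\|A_1\xi-\xi\|&\leq\|SP\xi-P\xi\|+\|P\xi-\xi\|\leq(\tfrac h2+\tfrac h\pi)\|D\xi\|,\\
\|A_2\eta-\eta\|&\leq\|A_2\eta-SA_2\eta\|+\|SA_2\eta-\eta\|\leq h\|D'\eta\|.
\end{align*}
The last inequality of Hypothesis \ref{tunnel-hyp}(4) follows from \eqref{phase-eq}, by expanding in the two eigenbases.
\end{proof}

To encode the metric, we add two-point spectral triples, in the manner of Christensen and Ivan \cite{CI}.

\begin{theorem}\label{finite-thm}
Assume Hypothesis \ref{main-hyp}. Let $0<\eps\leq1$, and suppose that $X$ has an $\eps$-mesh with $E$ edges. There is a metric spectral triple $\T'=(C(Y),\Hil',D')$, with $Y$ finite, such that
\[
\spec(\T,\T')\leq(11+c_0\diam X)\,\eps,\qquad\dim\Hil'\leq2E+\frac{16}\eps\sum_{\lambda_j>\sqrt\eps}\lambda_j.
\]
In particular, every limit of graph triples is a limit of finite dimensional metric spectral triples.
\end{theorem}

\begin{proof}
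Let $F=\{j:\lambda_j>\sqrt\eps\}$. For $j\in F$, let $m_j,h_j,\mathscr{E}_j,D_j'$ be given by Lemma \ref{grid-lemma} for $\lambda_j$. Attach to the mesh a rail $y_{j,0},\ldots,y_{j,m_j}$ along the points $C_j(ph_j/\lambda_j)$, with weights $h_j$. Let $Y$ be the vertex set of the resulting graph $G'$, with the metric $d_Y=d_{G'}/(1+c_0\eps)$.

For each edge $\{y,y'\}$ of $G'$, of weight $w$, take a copy of $\C^2$ on which
\[
g\in C(Y)\text{ acts as }\begin{pmatrix}g(y)&0\\0&g(y')\end{pmatrix}\quad\text{and}\quad D'=\frac{1+c_0\eps}w\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Let $\Hil_2^\sharp$ be the sum of these spaces. On it, $|D'|\geq1/\eps$ and $\|[D',g]\|=\Lip_{d_Y}(g)$. Let $\Hil_2^\flat=\bigoplus_{j\in F}\mathscr{E}_j$, where $D'=\bigoplus_jD_j'$ and $g$ acts on $\mathscr{E}_j$ through $(g(y_{j,p}))_p$. On this space, $\|[D',g]\|\leq\Lip_{d_Y}(g)$ by Lemma \ref{grid-lemma}(1). So $\Hil'=\Hil_2^\flat\oplus\Hil_2^\sharp$ carries a metric spectral triple with $\Lip_{D'}=\Lip_{d_Y}$. Each $j\in F$ contributes $2m_j+2(2m_j+1)\leq16\lambda_j/\eps$ to the dimension.

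By \eqref{rail-eq}, the correspondence $R=\{(x,y):d(x,\phi y)\leq\eps\}$ between $X$ and $Y$ has distortion at most $(7+c_0\diam X)\eps$. Let $\Hil_1^\flat$ be the sum of the summands of $\T$ indexed by $F$; on its complement, $|D|\geq\eps^{-1/2}$. By Lemma \ref{grid-lemma}(2) and (3), Hypothesis \ref{tunnel-hyp} holds with $\gamma=\pi\eps$ and with $(4+c_0\diam X)\eps$ in place of $\eps$. Lemma \ref{reach-lemma} gives the estimate. The last assertion follows from Theorem \ref{closure-thm} and Lemma \ref{mesh-lemma}.
\end{proof}

\subsection{The Optimal Dimension}

The next proof uses random signs, as in the dimension bounds for quantum measurements of \cite{CHY}.

\begin{lemma}\label{dimension-lemma}
Assume Hypothesis \ref{main-hyp}, and let $0<\eps\leq\sqrt2/2$. Suppose that $X$ contains $M$ points at mutual distances at least $4\eps$. If a metric spectral triple $\T'=(\A',\Hil',D')$ satisfies $\spec(\T,\T')<\eps$, then $\dim\Hil'\geq M/9$.
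\end{lemma}

\begin{proof}
We may assume that $N=\dim\Hil'$ is finite. Choose a tunnel of extent less than $\eps$. Each of the points $x_1,\ldots,x_M$ is within $\eps$ of a state of $\A'$, represented by a density matrix $\rho_l$ on $\Hil'$. Let $\|\cdot\|_2$ be the Hilbert--Schmidt norm. The average of $\|\sum_ls_l\rho_l\|_2^2$ over $s\in\{\pm1\}^M$ is $\sum_l\|\rho_l\|_2^2\leq M$. Fix signs for which this quantity is at most $M$.

There is a $1$-Lipschitz function $f$ on $X$ with $f(x_l)=2\eps s_l$ and $\|f\|=2\eps$. Lift it to $b$ with $\Lip(b)\leq1$, and let $g$ be the image of $b$ in $\A'$. Then $s_l\operatorname{tr}(\rho_lg)\geq\eps$ for all $l$, and $\|g\|\leq3\eps$ by \eqref{norm-eq}. Hence
\[
M\eps\leq\operatorname{tr}\Big(g\sum_ls_l\rho_l\Big)\leq3\eps\sqrt N\sqrt M.\qedhere
\]
\end{proof}

\begin{theorem}\label{optimal-thm}
Let $X$ be $\SG$ or $\HG$, with the triple $\T$ of all its edges. Let $N(\eps)$ be the least dimension of the Hilbert space of a metric spectral triple $\T'$, commutative or not, with $\spec(\T,\T')<\eps$. Let $\operatorname{Cov}(\eps)$ be the least number of closed balls of radius $\eps$ covering $(X,d)$. Then, as $\eps\to0$,
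\[
N(\eps)\asymp\operatorname{Cov}(\eps).
\]
For the \Siep{} gasket, $N(\eps)\asymp\eps^{-\log3/\log2}$.
\end{theorem}

\begin{proof}
For $0<r<1$, let $\mathcal{W}(r)$ be the set of words indexing the maximal cells with $\Delta_w\leq r$, and let $M(r)$ be its cardinality. By Lemma \ref{cell-lemma}(1), these cells satisfy $\Delta_w>r/5$, and $M(r)\leq M(r/2)\leq9M(r)$. Multiplying $r$ by a constant therefore changes $M(r)$ by a bounded factor.

Project such a cell orthogonally onto the line through its two most distant vertices. Since the cell is connected, it contains a point at Euclidean distance at least $\Delta_w/4$ from all three vertices. Paths leave cells through vertices, so we obtain $M(r)$ points at mutual distances at least $r/10$. With Lemma \ref{cell-lemma}(3), this gives $\operatorname{Cov}(r)\asymp M(r)$. Lemma \ref{dimension-lemma} gives $N(r/40)\geq M(r)/9$.

For the upper bound, let $r=\eps/2$. By Lemma \ref{cell-lemma}, the edges of the cells of $\mathcal{W}(r)$, weighted by length, form an $\eps$-mesh with $3M(r)$ edges. Let $P_w\leq4\Delta_w$ be the total length of the three edges of $K_w$. The difference $\sum_iP_{wi}-P_w$ is the total length of the three new edges inside $K_w$, which is at least $\Delta_w/5$ by \eqref{midpoint-eq}. So $P_w\leq20(\sum_iP_{wi}-P_w)$. Summed over the cells with $\Delta_w>r$, the right-hand side telescopes:
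\[
\sum_{\Delta_w>r}P_w\leq20\sum_{w\in\mathcal{W}(r)}P_w\leq80\,rM(r).
\]
Every edge longer than $\sqrt\eps$ belongs to a cell with $\Delta_w>r$. Theorem \ref{finite-thm} thus gives a triple of dimension at most $646\,M(\eps/2)$, at distance $O(\eps)$ from $\T$. Hence $N(\eps)\asymp M(\eps)$. On $\SG$, we have $M(2^{-n})=3^n$.
\end{proof}

\section{Future Directions}

We close with some questions which our arguments leave open.

\begin{itemize}\setlength{\itemsep}{4pt}
\item On the harmonic gasket, we have found the order of $\spec(\T_n,\T)$ but not its value. Does $(5/3)^n\spec(\T_n,\T)$ converge?

\item We have shown that Theorem \ref{finite-thm} is optimal for the two gaskets. For which other generating systems does the covering number govern the least dimension?

\item Cut $[0,1]$ into $n$ equal curves. By Theorem \ref{compare-thm} with $F=\emptyset$, the resulting graph triples form a Cauchy sequence. By Theorem \ref{closure-thm}, they have no limit among metric spectral triples, since all their weights tend to $0$. Constructing spectral triples as limits, as proposed in \cite{LLL}, therefore requires some control against the loss of curves. It would be useful to describe the full completion of the class of graph triples.

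\item The triple of \cite{CIL} which treats each triangle of the gasket as a circle is not covered by Lemma \ref{grid-lemma}. We expect that its index pairing with $K$-theory obstructs finite dimensional approximation.
\end{itemize}

\end{document}
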